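\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\nn}{\mathfrak n}
\newcommand{\af}{\mathfrak a}

\begin{document}

\title{The Radical Trace Property in Integral Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral domain $R$ has the radical trace property (RTP) if $I(R:I)$ is a radical ideal for every nonzero ideal $I$. In Section 3, we prove that this property is equivalent to the two formally weaker properties TPP and LTP. This settles a problem that goes back to Lucas (1996) and to Kabbaj, Lucas, and Mimouni (1999). In Section 4, we characterize all RTP domains in terms of real semivaluations; in particular, a seminormal domain has RTP exactly when each element takes the value $1$ at only finitely many of them. Section 5 shows that the complete integral closure of an RTP domain is a Pr\"ufer domain of finite character and dimension at most one, and determines the domains whose Nagata ring has RTP.
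\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an integral domain. The trace of a nonzero ideal $I$ of $R$ is the ideal $II^{-1}$, where $I^{-1}=(R:I)$, and the ideals of this form are called trace ideals. One says that $R$ is a \emph{TP domain} if every proper trace ideal is prime, and an \emph{RTP domain} if every trace ideal is radical.

In 1987, Fontana, Huckaba, and Papick \cite{FHP1} introduced TP domains, which include valuation domains, and described the Noetherian ones. In 1988, Heinzer and Papick \cite{HP} introduced RTP domains and characterized them among Noetherian domains and among Pr\"ufer domains with the ascending chain condition on primes. Gabelli \cite{Ga} treated Mori domains. In 1996, Lucas \cite{Lu} completed the Pr\"ufer case. He also introduced the property \emph{TPP}, which requires $QQ^{-1}$ to be prime for every nonzero noninvertible primary ideal $Q$. In 1999, Kabbaj, Lucas, and Mimouni \cite{KLM1} introduced the property \emph{LTP}, which requires $IR_P=PR_P$ for every trace ideal $I$ and every prime $P$ minimal over $I$. These two papers give
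\[
\text{RTP}\Longrightarrow\text{TPP}\Longrightarrow\text{LTP},
\]
together with the converses for Pr\"ufer, Mori, and one-dimensional domains. The three properties were later compared in pullbacks \cite{KLM2} and in rings with zero divisors \cite{LMc}. Whether they coincide in general is stated as an open problem by Lucas and Mimouni in 2020 and 2022 \cite{LM1,LM2}. To our knowledge it has remained open, and structural descriptions of RTP domains have been confined to special classes such as those above.

We solve the equivalence problem and describe RTP domains in general. The main theorem of Section 3 states that ``\emph{RTP, TPP, and LTP are equivalent for every integral domain}.'' The approach resembles the work of Kabbaj and Mimouni on class semigroups \cite[Lemma 3.4 and Theorem 4.2]{KM}. They view an ideal $I$ inside its endomorphism ring $(I:I)$, where regularity of the class of $I$ produces an idempotent ideal, and they test this ideal in valuation rings and localizations. We apply two similar tests to $(I:I)/I$, for a trace ideal $I$ of an LTP domain $R$. They show that every element of $R$ generates an idempotent ideal of that ring.

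In Section 4 we attach to each $t\in R$ the set $\V(t)$ of semivaluations $w\colon R\to[0,\infty]$ with $w(t)=1$. We prove that $R$ has RTP if and only if these sets are finite and the ideals $\sqrt{tR}$ satisfy two explicit conditions. The two conditions are automatic in the seminormal case, so that ``\emph{a seminormal domain has RTP if and only if every $\V(t)$ is finite}.'' We deduce a local-global principle and a classification in dimension one, and we show that finite-dimensional RTP domains have Noetherian spectrum. Section 5 deals with two extensions of $R$. There we prove that ``\emph{the complete integral closure of an RTP domain is a Pr\"ufer domain of finite character and dimension at most one}'' and that ``\emph{the Nagata ring $R(X)$ has RTP if and only if $R$ has RTP and its integral closure is Pr\"ufer}.''

The following diagram collects the main implications. The vertical arrow can be reversed for seminormal domains.
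\[
\begin{array}{ccccccc}
\text{TP}&\Longrightarrow&\text{RTP}&\overset{(\ref{main})}{\Longleftrightarrow}&\text{TPP}&\overset{(\ref{main})}{\Longleftrightarrow}&\text{LTP}\\[3pt]
&&\Big\Downarrow\rlap{\scriptsize(\ref{structure})}\\[6pt]
&&\text{all $\V(t)$ finite}
\end{array}
\]

\section{Preliminaries}

Throughout, $R$ is a domain with quotient field $K$, and $R_t:=R[1/t]$ for $0\ne t\in R$. Colons are taken in $K$. For a nonzero fractional ideal $A$, put $\tau(A):=AA^{-1}$. If $x\tau(A)\subseteq R$, then $xA^{-1}\subseteq A^{-1}$, so $x\tau(A)\subseteq\tau(A)$. Hence a nonzero ideal $I$ is a trace ideal if and only if $\tau(I)=I$, that is, $I^{-1}=(I:I)$. The conductor $(R:E)=\tau(E)$ of a fractional overring $E$ is a trace ideal. We regard $R$ itself as a radical ideal.

The next elementary observation is our source of trace ideals.

\begin{lemma}\label{contract}
Let $I$ be a trace ideal of $R$ and $L$ an ideal of $E:=(I:I)$ containing $I$. Then $L\cap R$ is a trace ideal of $R$.
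\end{lemma}

\begin{proof}
Put $J:=L\cap R$. Then $J^{-1}\subseteq I^{-1}=E$, so $JJ^{-1}\subseteq L\cap R=J$.
\end{proof}

A \emph{semivaluation} on a commutative ring $B$ is a map $w\colon B\to[0,\infty]$ such that $w(0)=\infty$, $w(1)=0$, and
\[
w(ab)=w(a)+w(b),\qquad w(a+b)\ge\min\{w(a),w(b)\}.
\]
Its \emph{support} $\pp_w:=\{b:w(b)=\infty\}$ and its \emph{center} $\cc_w:=\{b:w(b)>0\}$ are prime ideals. For each real $\rho>0$, the ideal $\{b:w(b)\ge\rho\}$ is $\cc_w$-primary. The map $w$ extends to $B_{\pp_w}$, with values in $\mathbb R\cup\{\infty\}$, and induces a real valuation on the residue field $\kappa_w$ of $B_{\pp_w}$. When this valuation is nontrivial, we call $w$ \emph{discrete} or \emph{dense} according as its value group is discrete or dense in $\mathbb R$. For $A\subseteq B_{\pp_w}$, we write $w(A):=\inf\{w(a):a\in A\}$.

\begin{lemma}\label{exist}
Let $\pp\subseteq\qq$ be primes of a commutative ring $B$, and let $x_1,\dots,x_m\in\qq$ be not all in $\pp$. There is a semivaluation $w$ on $B$ with $\min_i w(x_i)=1$ and $\pp\subseteq\pp_w\subseteq\cc_w\subseteq\qq$.
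\end{lemma}

\begin{proof}
Let $V$ be a valuation domain dominating $(B/\pp)_{\qq}$. The images of the $x_i$ generate a nonzero proper principal ideal $xV$. The primes $P_0:=\bigcap_n x^nV$ and $P_1:=\sqrt{xV}$ are adjacent, so $(V/P_0)_{P_1}$ is a valuation domain of rank one. Normalize its valuation at $x$ and pull it back to $B$.
\end{proof}

For a nonzero nonunit $t$ of $R$, let $\V(t)$ be the set of semivaluations $w$ on $R$ with $w(t)=1$. It is nonempty by Lemma~\ref{exist}. It is closed in the product $[0,\infty]^R$, hence compact. Its members extend to $R_t$, and $w\mapsto w(f)$ is continuous for each $f\in R_t$. Put
\[
T(t):=\{f\in R_t: w(f)\ge0\text{ for all }w\in\V(t)\}.
\]
The space $\V(t)$ is the Berkovich spectrum of $R_t$ for the $t$-adic seminorm. The next lemma is an algebraic form of the spectral radius formula \cite[Chapter 1]{Be}.

\begin{lemma}\label{radius}
Let $f\in R_t$ satisfy $w(f)>0$ for all $w\in\V(t)$. Then $f$ is integral over $R$, and $f^j\in tR$ for all large $j$. In particular,
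\[
\sqrt{tR}=\{r\in R: w(r)>0\text{ for all }w\in\V(t)\}.
\]
\end{lemma}

\begin{proof}
We may assume $f=a/t^m$ with $0\ne a\in R$. If $t$ were a nonunit of $R[1/f]$, Lemma~\ref{exist} would give a semivaluation $w$ on $R[1/f]$ with $w(t)=1$. From $t^m=a\cdot f^{-1}$ we would get $w(a)\le m$, so the restriction of $w$ to $R$ would violate the hypothesis.

Hence $1=t(r_0+r_1f^{-1}+\dots+r_nf^{-n})$ with $r_i\in R$ and $n\ge1$. Put $L:=\sum_{i<n}Rf^i$. Then $f^n\in tr_0f^n+tL$, and by iteration $f^n\in(tr_0)^kf^n+tL$ for all $k$. Taking $k>mn$ gives $f^n\in tL$. So $f$ is integral and $L=R[f]$. Finally, $f^j\in t^{mn+1}L\subseteq tR$ for $j\ge n(mn+1)$.
\end{proof}

\section{Primary trace ideals}

Both TPP and LTP force primary trace ideals to be prime. The difficulty in deducing RTP is that a trace ideal is not known in advance to be an intersection of primary ideals. The main result of this section shows that the condition on primary ideals is nevertheless sufficient.

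\begin{theorem}\label{main}
For an integral domain $R$, the following conditions are equivalent:\\
i) $R$ has RTP;\\
ii) $R$ has TPP;\\
iii) $R$ has LTP;\\
iv) every primary trace ideal of $R$ is prime;\\
v) $x\in I+x^2I^{-1}$ for every trace ideal $I$ and every $x\in R$.
\end{theorem}

We use two lemmas. The first is due to Lucas \cite{Lu}; we include a proof for completeness.

\begin{lemma}\label{lucas}
Let $R$ be an RTP domain and $Q$ a nonzero $P$-primary ideal. Then either $\tau(Q)=P$, or $P$ is maximal and $Q$ is invertible.
\end{lemma}

\begin{proof}
The radical ideal $\tau(Q)$ contains $P$, which settles the case where $P$ is maximal. Let $P\subsetneq M$ with $M$ maximal, and suppose that $\tau(Q)\ne P$. Choose $x\in M\tau(Q)\setminus P$ and put $I:=Q+x^3R$.

Let $u\in I^{-1}$. Then $uQ\subseteq R$ and $x^3uQ\subseteq Q$, so $uQ\subseteq Q$. Hence $ux\in u\tau(Q)\subseteq R$. It follows that $\tau(I)\subseteq Q+x^2R$. Since $\tau(I)$ is radical, it contains $x$. Thus $x(1-rx)\in P$ for some $r\in R$, so $1-rx\in P\subseteq M$. This is impossible because $x\in M$.
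\end{proof}

\begin{lemma}\label{key}
Let $I$ be a proper trace ideal of a domain $R$, and put $B:=(I:I)/I$. Assume that every primary trace ideal of $R$ containing $I$ is prime. Then $xB=x^2B$ for all $x\in R$.
\end{lemma}

\begin{proof}
Let $\phi\colon R\to B$ be the natural map. By Lemma~\ref{contract} and the hypothesis,
\begin{equation}\label{star}
\text{if $L$ is an ideal of $B$ and $\phi^{-1}(L)$ is primary, then $\phi^{-1}(L)$ is prime.}
\end{equation}
Fix a maximal ideal $\qq$ of $B$, and put $N:=\phi^{-1}(\qq)$.

{\bf Step 1.} \emph{Every $x\in N$ is nilpotent in $B_\qq$.} Otherwise $\phi(x)\notin\pp$ for some prime $\pp\subseteq\qq$. By Lemma~\ref{exist}, there is a semivaluation $w$ on $B$ with $w(\phi(x))=1$. The ideal $L:=\{b\in B:w(b)\ge2\}$ is primary. So $\phi^{-1}(L)$ is a primary ideal which contains $x^2$ but not $x$. This contradicts \eqref{star}.

{\bf Step 2.} \emph{Every $x\in N$ is zero in $B_\qq$.} Let $L$ be the kernel of $B\to B_\qq$ and put $J:=\phi^{-1}(L)$. By Step 1, $\sqrt J=N$. If $ab\in J$ with $a\in R$ and $b\in R\setminus N$, then $b$ is a unit in $B_\qq$, so $a\in J$. Hence $J$ is $N$-primary, and \eqref{star} gives $J=N$.

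Thus each $x\in R$ is either zero or a unit in $B_\qq$. In both cases $xB_\qq=x^2B_\qq$. Since $\qq$ was arbitrary, $xB=x^2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (ii) follows from Lemma~\ref{lucas}, and (i) $\Rightarrow$ (iii) is clear.

Let $Q$ be a $P$-primary trace ideal. Under (ii), $Q=QQ^{-1}$ is prime. Under (iii), $Q=QR_P\cap R=P$. So each of (ii) and (iii) implies (iv).

(iv) $\Rightarrow$ (v) is Lemma~\ref{key}, since $I^{-1}=(I:I)$ and the case $I=R$ is trivial.

(v) $\Rightarrow$ (i) If $I$ is a trace ideal and $x\in R$ satisfies $x^2\in I$, then $x\in I+II^{-1}=I$.
\end{proof}

The characterization of TP domains among RTP domains in \cite{CL} now holds under a weaker hypothesis.

\begin{corollary}\label{TP}
A domain $R$ has TP if and only if its primary trace ideals are prime and its nonzero noninvertible primes form a chain.
\end{corollary}

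\begin{proof}
By Theorem~\ref{main}, we may assume that $R$ has RTP. Let $P_1,P_2$ be incomparable noninvertible primes; they are trace ideals by Lemma~\ref{lucas}. Put $I:=P_1\cap P_2$, and take $u\in I^{-1}$ and $s\in P_2\setminus P_1$. Then $us\in P_1^{-1}$, so $usI\subseteq P_1$, whence $uI\subseteq P_1$. By symmetry $uI\subseteq I$. So $I$ is a trace ideal which is not prime.

Conversely, assume the chain condition and let $I$ be a proper trace ideal. If $P$ is minimal over $I$, then $P^{-1}I\subseteq I$ and $IR_P=PR_P$, so $P$ is not invertible. Hence the radical ideal $I$ has only one minimal prime, and it is prime.
\end{proof}

\begin{remark}
1) In an LTP domain, the class of every trace ideal $I$ is a regular element of the class semigroup studied in \cite{KM}; that is, $I=I^2(I:I^2)$. Indeed, $(R:I^2)=((I:I):I)=(I:I^2)$. So $I^2(I:I^2)=\tau(I^2)$ is a radical ideal between $I^2$ and $I$.

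2) The proofs of Lemmas~\ref{contract} and \ref{key} apply unchanged to any extension $R\subseteq S$ of commutative rings, if ``trace ideal'' means an ideal $I$ with $I(R:_SI)\subseteq I$. Such an ideal is therefore radical as soon as the primary trace ideals containing it are prime. This covers regular ideals in rings with zero divisors, as considered in \cite{LMc}.
\end{remark}

\section{Structure of RTP domains}

We now describe the domains that satisfy the conditions of Theorem~\ref{main}. The description rests on a finiteness property.

\begin{definition}
A domain $R$ has \emph{finite real character} if $\V(t)$ is finite for every nonzero nonunit $t$ of $R$.
\end{definition}

\begin{theorem}\label{structure}
A domain $R$ has RTP if and only if the following hold for every nonzero nonunit $t$ of $R$:\\
a) $\V(t)$ is finite;\\
b) $\sqrt{tR}$ is an ideal of $T(t)$;\\
c) no dense $w\in\V(t)$ attains a minimum on $\sqrt{tR}$.

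In this case, $T(t)=(\sqrt{tR}:\sqrt{tR})$.
\end{theorem}

Three lemmas prepare the proof. In the first two, $t$ is fixed and $\V(t)=\{w_1,\dots,w_n\}$ is assumed finite. We write $T:=T(t)$ and $\kappa_i:=\kappa_{w_i}$, and we let $(W_i,\nn_i)$ be the valuation ring of $w_i$ in $\kappa_i$. The first lemma adapts the Artin--Whaples approximation argument to semivaluations whose supports may differ.

\begin{lemma}\label{approx}
The image of $R_t$ in $\kappa_1\times\dots\times\kappa_n$ is dense.
\end{lemma}

\begin{proof}
The closure of the image is a subring. Inverting the elements of $1+tR$ changes neither $\V(t)$ nor the fields $\kappa_i$. It does not change this closure either, since $\sum_k(tr)^k$ converges to $(1-tr)^{-1}$ in every $\kappa_i$. So we may assume that $t$ lies in every maximal ideal of $R$.

Then an element $a\in R_t$ with all $w_i(a)$ finite is a unit of $R_t$. Indeed, suppose that $a$ lies in a prime of $R_t$, with contraction $\pp$ to $R$. Lemma~\ref{exist}, applied to $t$ and a maximal ideal containing $\pp$, gives some $w_i$ which is infinite on $\pp$, hence at $a$.

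Consequently, for any $a\in R_t$, the element $a+t^N$ is a unit for all large $N$. These units converge to $a$ in every $\kappa_i$. Since $\kappa_i$ is the quotient field of the image of $R_t$, that image is dense in each single $\kappa_i$.

Let $i\ne j$, and choose $a\in R_t$ with $w_i(a)\ne w_j(a)$. After replacing $a$ by $a+t^N$, and inverting it if necessary, we may assume that $a$ is a unit and $w_i(a)>w_j(a)$. Choose a rational number $p/q$, with $q>0$, strictly between these two values and different from every $w_l(a)$. Put $u:=a^qt^{-p}$. Then $w_l(u)\ne0$ for all $l$, so each $1+u^N$, $N\ge1$, is a unit. The sequence $(1+u^N)^{-1}$ converges in $\prod_l\kappa_l$ to an idempotent with $i$th component $1$ and $j$th component $0$. Taking products, we see that the closure contains all the primitive idempotents. It is therefore the whole product.
\end{proof}

Let $\LL$ be the multiplicative semigroup of $T$-submodules $L$ of $R_t$ such that $t^mT\subseteq L\subseteq t^{-m}T$ for some $m\geq 1$. For $L\in\LL$, let $L_i$ be the $W_i$-submodule of $\kappa_i$ generated by the image of $L$.

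\begin{lemma}\label{dictionary}
The map $L\mapsto(L_1,\dots,L_n)$ is an isomorphism of ordered semigroups from $\LL$ onto the product of the semigroups of nonzero fractional ideals of the $W_i$.
\end{lemma}

\begin{proof}
The map clearly preserves products. By Lemma~\ref{approx}, $R_t\to\prod_i\kappa_i/t^mW_i$ is onto, and its kernel is $t^mT$ by the definition of $T$. We obtain compatible isomorphisms of rings and of modules
\[
T/t^{2m}T\cong\prod_iW_i/t^{2m}W_i,\qquad
t^{-m}T/t^mT\cong\prod_it^{-m}W_i/t^mW_i.
\]
Submodules correspond under the second isomorphism, and letting $m$ vary gives the result.
\end{proof}

\begin{lemma}\label{divide}
Let $W$ be a rank one valuation domain and let $H,L$ be nonzero fractional ideals of $W$. If $W$ is discrete or $H$ is not principal, then $L(H:L)=H$.
\end{lemma}

\begin{proof}
If $W$ is discrete, then $L$ is principal and the claim is clear. Otherwise, let $w$ be the valuation and let $0\ne h\in H$. There is $h'\in H$ with $\delta:=w(h)-w(h')>0$. Choose $l\in L$ with $w(l)<w(L)+\delta$. Then $(h/l)L\subseteq h'W\subseteq H$, so $h=l\cdot(h/l)\in L(H:L)$.
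\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Assume that (a), (b), and (c) hold for every $t$. Let $I$ be a proper trace ideal and let $0\ne t\in\sqrt I$. Put $T:=T(t)$ and $H:=\sqrt{tR}$. Both $IT$ and $H$ belong to $\LL$. By (c), $H_i$ is not principal when $w_i$ is dense. Lemmas~\ref{dictionary} and \ref{divide} therefore provide $L\in\LL$ with $IL=(IT)L=H$. Since $H\subseteq R$, we have $L\subseteq I^{-1}$. Hence $t\in H\subseteq II^{-1}=I$, and $I$ is radical.

Conversely, assume that $R$ has RTP. Fix $t$, and define $T$ and $H$ as before. Call an $R$-module $A$ a \emph{lattice} if $t^mR\subseteq A\subseteq t^{-m}R$ for some $m$. Then $A^{-1}$ is also a lattice, and the radical ideal $\tau(A)$ contains a power of $t$. Thus
\begin{equation}\label{bound}
H\subseteq\tau(A)\subseteq R,\qquad\text{and so}\qquad 0\le w(A)+w(A^{-1})\le1\quad\text{for all }w\in\V(t).
\end{equation}

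a) Since $\V(t)$ is compact, it suffices to show that each $w_0\in\V(t)$ is isolated. Consider the lattice $Q:=\{r\in R:w_0(r)\ge3\}$.

\emph{Claim: $w(Q)\le1$ for every $w\in\V(t)$ other than $w_0$.} Choose $a\in R$ with $w_0(a)\ne w(a)$. Choose positive integers $p,q$ such that $p/q$ lies strictly between these values and $|qw_0(a)-p|\ge3$. We can label the two elements $a^q,t^p$ as $y,z$ in such a way that
\[
w_0(z)<\infty,\qquad w_0(y)\ge w_0(z)+3,\qquad w(y)<w(z).
\]
Let $A$ be the lattice $yR+zR$. For $u\in A^{-1}$, we have $yu\in R$ and $w_0(yu)\ge w_0(zu)+3\ge3$. So $yA^{-1}\subseteq Q$. Since $w(y)=w(A)$, \eqref{bound} gives $w(Q)\le w(A)+w(A^{-1})\le1$. This proves the claim.

Now apply \eqref{bound} to $Q$. We get $w_0(Q^{-1})\le-2$, whereas $w(Q^{-1})\ge-1$ for all $w\ne w_0$. Choose $u\in Q^{-1}$ with $w_0(u)<-1$. The open set $\{w\in\V(t):w(u)<-1\}$ is then $\{w_0\}$.

b) Let $E$ be an overring of $R$ which is a lattice. By \eqref{bound}, $H\subseteq\tau(E)=(R:E)$. For $h\in H$ and $e\in E$, it follows that $he\in R$ and $(he)^{j+1}=h^j(he^{j+1})\in tR$ for large $j$. Hence $HE\subseteq H$.

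Let $f\in T$. For each $k\ge0$, the element $tf^k$ is integral over $R$ by Lemma~\ref{radius}. So $R[tf^k]$ is a lattice, and the preceding paragraph gives $t^2f^k\in R$. As this holds for every $k$, the ring $R[f]$ is a lattice too. Therefore $fH\subseteq H$. This proves (b) and the inclusion $T\subseteq(H:H)$. The reverse inclusion holds because $(H:H)\subseteq t^{-1}R$ and $w(H)$ is finite for all $w\in\V(t)$.

c) By (a), Lemma~\ref{dictionary} applies. By (b), $tT\subseteq R$, so the members of $\LL$ are exactly the lattices which are $T$-modules. Put $C:=(R:T)\in\LL$, and let $J\in\LL$ correspond to $(\nn_1,\dots,\nn_n)$. We have $H\subseteq C\subseteq R$, and $H=R\cap J$ by Lemma~\ref{radius}. Hence $H=C\cap J$ and $H_i=C_i\cap\nn_i$.

Let $w_i$ be dense, so that $\nn_i^2=\nn_i$. If $C_i=W_i$, then $H_i=\nn_i$. Otherwise $H_i=C_i$. Since $\tau(J)$ is a $T$-module contained in $R$, \eqref{bound} gives $H\subseteq\tau(J)\subseteq C$, and so in this case $H_i=\tau(J)_i=\nn_i(J^{-1})_i$. In both cases $\nn_iH_i=H_i$. Thus $H_i$ is not principal, which is (c).
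\end{proof}

The next example shows that none of the three conditions can be omitted.

\begin{example}
1) An almost Dedekind domain which is not Dedekind satisfies (b) and (c), since $T(t)=R$ and all members of $\V(t)$ are discrete. It does not have finite character, so (a) fails.

2) Let $k$ be a field and $R:=k[[X^2,X^5]]$. Each $\V(t)$ consists of one discrete valuation, and $T(t)=k[[X]]$. Only (b) fails.

3) Let $W=k+\nn$ be a nondiscrete rank one valuation domain, let $0\ne a\in\nn$, and put $R:=k+aW$. Each $\V(t)$ is a single point, $T(t)=W$, and $\sqrt{tR}=aW$. Only (c) fails. Here $a\nn$ is a trace ideal which is not radical.
\end{example}

Recall that $R$ is seminormal if it contains every $f\in K$ such that $f^j\in R$ for all large $j$. Integrally closed domains are seminormal.

\begin{corollary}\label{seminormal}
A seminormal domain has RTP if and only if it has finite real character.
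\end{corollary}

\begin{proof}
Let $R$ be seminormal with $\V(t)$ finite. By Lemma~\ref{radius}, $\sqrt{tR}$ consists of all $f\in R_t$ with $w_i(f)>0$ for every $i$. This is the ideal of $T(t)$ corresponding to $(\nn_1,\dots,\nn_n)$, so (b) and (c) hold.
\end{proof}

On a valuation domain, a semivaluation with $w(t)=1$ is determined by divisibility, and its center is the radical of $t$. So for a Pr\"ufer domain, $w\mapsto\cc_w$ is a bijection from $\V(t)$ onto the set of minimal primes of $tR$. Corollary~\ref{seminormal} then says that a Pr\"ufer domain has RTP if and only if each principal ideal has finitely many minimal primes, which is a form of Lucas' characterization \cite{Lu}. The corollary also applies far from the Pr\"ufer case.

\begin{example}\label{glue}
Let $V_1,\dots,V_n$ be pairwise incomparable nontrivial valuation rings of a field $K$, all containing a field $k$. Let $J$ be the Jacobson radical of the Pr\"ufer domain $D:=\bigcap V_i$, and put $R:=k+J$. Then $R$ is local, and it is seminormal because $D/J$ is reduced. For $0\ne t\in J$ we have $tD\subseteq R$, so each $w\in\V(t)$ is nonnegative on $D$. Hence $\V(t)$ has at most $n$ elements, and $R$ has RTP. No restriction on the ranks or residue fields of the $V_i$ is needed.
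\end{example}

We turn to the relation between local and global conditions.

\begin{corollary}\label{local}
A domain $R$ has RTP if and only if it has finite real character and $R_M$ has RTP for every maximal ideal $M$. In particular, RTP is a local property for domains of finite character.
\end{corollary}

\begin{proof}
For $0\ne t\in M$, the set $\V(t)$ formed over $R_M$ is $\{w\in\V(t):\cc_w\subseteq M\}$. As $M$ varies, these sets cover $\V(t)$, so the second statement follows from the first.

For the first, we may assume that $R$ has finite real character. The ring $T(t)$ formed over $R_M$ is then $T(t)_M$. Indeed, each of the finitely many $w\in\V(t)$ with $\cc_w\not\subseteq M$ is positive at some element of $R\setminus M$, and multiplying by powers of these elements removes negative values at such $w$. Also $\sqrt{tR_M}=(\sqrt{tR})_M$, and a semivaluation with center inside $M$ takes the same values on this ideal as on $\sqrt{tR}$. If $t\notin M$, then $T(t)_M=R_M=(\sqrt{tR})_M$. Hence (b) and (c) hold for $R$ if and only if they hold for every $R_M$.
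\end{proof}

The next result extends the Noetherian and Mori characterizations \cite{FHP1,HP,Ga} to all one-dimensional domains.

\begin{corollary}
A one-dimensional domain $R$ has RTP if and only if it has finite character and, for each maximal ideal $M$, the ring $(MR_M:MR_M)$ is an intersection of finitely many rank one valuation overrings $W$, with $MW$ nonprincipal whenever $W$ is not discrete.
\end{corollary}

\begin{proof}
By Lemma~\ref{exist}, every maximal ideal containing $t\neq 0$ is the center of a member of $\V(t)$. So finite real character implies finite character, and Corollary~\ref{local} reduces us to the case where $(R,M)$ is local. For $0\ne t\in M$, we then have $R_t=K$ and $\sqrt{tR}=M$, and $\V(t)$ is the set of rank one valuation overrings of $R$. Each of these is completely integrally closed, hence contains $(M:M)$. If $(M:M)$ is an intersection of finitely many of them, it has no other rank one valuation overrings. The statement is now Theorem~\ref{structure}.
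\end{proof}

\begin{corollary}
In an RTP domain, every finitely generated ideal has finitely many minimal primes. An RTP domain with the ascending chain condition on primes has Noetherian spectrum.
\end{corollary}

\begin{proof}
By Lemma~\ref{exist}, a prime minimal over a nonzero ideal $(t_1,\dots,t_m)$ is the center of a member of some $\V(t_i)$. This gives the first statement.

For the second, it suffices by \cite{OP} to show that each prime $P$ is the radical of a finitely generated ideal. Start with $I_0:=0$. Given a finitely generated $I_n\subseteq P$, let $\mathcal M_n$ be the finite set of its minimal primes not containing $P$. Form $I_{n+1}$ by adjoining an element of $P\setminus N$ for each $N\in\mathcal M_n$. Every member of $\mathcal M_{n+1}$ properly contains a member of $\mathcal M_n$. By K\"onig's lemma and the chain condition, some $\mathcal M_n$ is empty, and then $P=\sqrt{I_n}$.
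\end{proof}

\section{Complete integral closures and Nagata rings}

Let $\overline R$ and $R^*$ denote the integral closure and the complete integral closure of $R$. If $R$ has Clifford class semigroup, then $\overline R$ is Pr\"ufer (see \cite[Proposition 2.3]{KM}). This fails for RTP domains: take Example~\ref{glue} with a residue field transcendental over $k$. Our first theorem gives the corresponding statement for $R^*$, whose study in this context began in \cite{Ga}.

\begin{theorem}\label{cic}
Let $R$ be an RTP domain. Then $R^*$ is the intersection of the rank one valuation overrings of $R$, the empty intersection being $K$. It is a Pr\"ufer domain of finite character and dimension at most one.
\end{theorem}

\begin{proof}
Let $D$ be the intersection in question. Clearly $R^*\subseteq D$. By Theorem~\ref{structure}, $T(s)=(\sqrt{sR}:\sqrt{sR})\subseteq R^*$ for every nonzero nonunit $s$.

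Let $f=a/t\in D\setminus R$, with $a,t\in R$. Since $\V(t)$ is finite, there is a nonzero $s\in tR$ lying in every nonzero support of a member of $\V(t)$. Then $f\in R_s$. Suppose that $v(f)<0$ for some $v\in\V(s)$. Then $0<v(t)\le1$, so $v/v(t)\in\V(t)$. Since $v(s)$ is finite, $v$ has zero support. So $v$ defines a rank one valuation overring which does not contain $f$, a contradiction. Hence $f\in T(s)$, and $D=R^*$.

Let $a,b\in R$ be nonzero, with $t:=ab$ a nonunit. All components of $(a,b)T(t)$ in Lemma~\ref{dictionary} are principal. So this ideal is invertible, and hence so is $(a,b)D$. It follows that all nonzero two-generated ideals of $D$ are invertible, and $D$ is Pr\"ufer.

The rank one valuation overrings of $R$ are therefore localizations of $D$ at height one primes. By Theorem~\ref{structure}(a), a nonzero element of $D$ lies in only finitely many of these primes. Let $M$ be a nonzero prime of $D$, let $0\ne a\in M$, and let $P_1,\dots,P_r$ be those of the above primes that contain $a$. If some $b\in M$ lay outside all the $P_i$, then $(D:(a,b))$ would be contained in every rank one valuation overring, hence in $D$. This is impossible for a proper invertible ideal. So $M$ is one of the $P_i$, which completes the proof.
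\end{proof}

For $g\in K[X]$, let $c(g)$ be the $R$-module generated by the coefficients of $g$. The Nagata ring $R(X)$ is the localization of $R[X]$ at the polynomials $s$ with $c(s)=R$. Lucas and Mimouni \cite{LM1} studied its trace properties for several classes of domains, including integrally closed, Mori, and pseudo-valuation domains. Our second theorem covers every domain; its main point is the ``if'' part.

\begin{theorem}\label{nagata}
For a domain $R$, the ring $R(X)$ has RTP if and only if $R$ has RTP and $\overline R$ is a Pr\"ufer domain.
\end{theorem}

We use the following standard facts; see \cite[\S\S19, 28, 33]{Gi}, \cite{GH}, and \cite[Chapter VI]{FHP2}.
\begin{itemize}
\item $R(X)\cap K[X]=R[X]$, and $IR(X)\cap R=I$ for each ideal $I$ of $R$.
\item $\overline R(X)$ is integral over $R(X)$.
\item If $\overline R$ is Pr\"ufer, then $g\overline R(X)=c(g)\overline R(X)$ for all $g\in R[X]$.
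\item If $\overline R$ is not Pr\"ufer, then some valuation overring of $R$ has residue field transcendental over the residue field of its center on $R$.
\end{itemize}

\begin{lemma}\label{inverse}
For every nonzero ideal $I$ of $R$, $(R(X):IR(X))=I^{-1}R(X)$, the colon being taken in $K(X)$.
\end{lemma}

\begin{proof}
If $fI\subseteq R(X)$, then $f=g/s$ with $g\in K[X]$ and $c(s)=R$. So $gI\subseteq R(X)\cap K[X]=R[X]$, that is, $c(g)\subseteq I^{-1}$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nagata}]
Assume that $R(X)$ has RTP. If $I$ is a trace ideal of $R$, then $IR(X)$ is a trace ideal by Lemma~\ref{inverse}. So $I=IR(X)\cap R$ is radical, and $R$ has RTP.

Suppose that $\overline R$ is not Pr\"ufer. Choose a valuation overring $V$, with center $N$ on $R$, and $u=a/b\in V$, with $a,b\in R$, whose residue is transcendental over $R/N$. Then $b\in N$, so $V$ has a semivaluation $w$ with $w(b)=1$. For $k\ge1$, the substitution $X\mapsto u^k$ defines a homomorphism $R(X)\to V$. Let $v_k$ be its composite with $w$. Then $v_k(b)=1$ and $v_k(b^kX-a^k)=\infty$. For $l\ne k$ we have $v_l(b^kX-a^k)=k$, because $u^l-u^k$ is a unit of $V$. So the $v_k$ are distinct, contrary to Theorem~\ref{structure}(a).

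Conversely, assume that $R$ has RTP and $\overline R$ is Pr\"ufer. Each semivaluation $w$ on $R$ has a Gauss extension $w^*$ to $R(X)$, given by $w^*(g/s)=w(c(g))$ for $c(s)=R$, with the same value group. If $a$ is a coefficient of a nonzero $g\in R[X]$, then $a/g\in\overline R(X)$ is integral over $R(X)$. An integral equation shows that $a\in\sqrt{gR(X)}$, and that $v(a)\ge v(g)$ for each semivaluation $v$ on $R(X)$. Hence every semivaluation on $R(X)$ is a Gauss extension.

Up to a unit, a nonzero nonunit of $R(X)$ is a polynomial $\varphi\in R[X]$ whose content $\af$ is a nonzero proper ideal. By the preceding paragraph,
\[
\V(\varphi)=\{w^*:w(\af)=1\},\qquad H:=\sqrt{\varphi R(X)}=\sqrt{\af}\,R(X).
\]
We check the three conditions of Theorem~\ref{structure}.

a) If $w(\af)=1$, then $w\in\V(a)$ for some coefficient $a$ of $\varphi$. So $\V(\varphi)$ is finite.

b) Let $f\in T(\varphi)$ and $0\ne h\in\sqrt{\af}$. It suffices to show that $hf\in H$. Since $\af$ is finitely generated and contained in $H$, we have $f\af^k\subseteq R(X)$ for some $k$. By Lemma~\ref{inverse}, $f=g/s$ with $c(s)=R$ and $c(g)\subseteq(R:\af^k)\subseteq R_h$.

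Let $w\in\V(h)$, so that $w(\af)<\infty$. If $w(\af)=0$, then $w(c(g))\ge0$ because $\af^kc(g)\subseteq R$. If $w(\af)>0$, then a positive multiple of $w^*$ lies in $\V(\varphi)$, and $w(c(g))=w^*(f)\ge0$. Thus $c(g)\subseteq T(h)$. Condition (b) for $R$ gives $hc(g)\subseteq\sqrt{hR}\subseteq\sqrt{\af}$, so $hf\in H$.

c) Suppose that a dense $w^*\in\V(\varphi)$ attains a minimum on $H$. This minimum equals $w(h)$ for some $h\in\sqrt{\af}$, and $0<w(h)\le1$. Then $w/w(h)$ is a dense member of $\V(h)$ which attains a minimum on $\sqrt{hR}\subseteq\sqrt{\af}$. This contradicts condition (c) for $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V. G. Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., Providence, 1990.

\bibitem{CL} P.-J. Cahen and T. G. Lucas, The special trace property, in: \emph{Commutative Ring Theory}, Lecture Notes in Pure and Appl. Math. 185, Dekker, New York, 1997.

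\bibitem{FHP1} M. Fontana, J. A. Huckaba, and I. J. Papick, Domains satisfying the trace property, J. Algebra 107 (1987), 169--182.

\bibitem{FHP2} M. Fontana, J. A. Huckaba, and I. J. Papick, \emph{Pr\"ufer Domains}, Dekker, New York, 1997.

\bibitem{Ga} S. Gabelli, Domains with the radical trace property and their complete integral closure, Comm. Algebra 20 (1992), 829--845.

\bibitem{Gi} R. Gilmer, \emph{Multiplicative Ideal Theory}, Dekker, New York, 1972.

\bibitem{GH} R. Gilmer and J. F. Hoffmann, A characterization of Pr\"ufer domains in terms of polynomials, Pacific J. Math. 60 (1975), 81--85.

\bibitem{HP} W. Heinzer and I. J. Papick, The radical trace property, J. Algebra 112 (1988), 110--121.

\bibitem{KLM1} S. Kabbaj, T. G. Lucas, and A. Mimouni, Trace properties and integral domains, in: \emph{Advances in Commutative Ring Theory}, Lecture Notes in Pure and Appl. Math. 205, Dekker, New York, 1999, 421--436.

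\bibitem{KLM2} S. Kabbaj, T. G. Lucas, and A. Mimouni, Trace properties and pullbacks, Comm. Algebra 31 (2003), 1085--1111.

\bibitem{KM} S. Kabbaj and A. Mimouni, Class semigroups of integral domains, J. Algebra 264 (2003), 620--640.

\bibitem{Lu} T. G. Lucas, The radical trace property and primary ideals, J. Algebra 184 (1996), 1093--1112.

\bibitem{LMc} T. G. Lucas and D. McNair, Trace properties in rings with zero divisors, J. Algebra 343 (2011).

\bibitem{LM1} T. G. Lucas and A. Mimouni, Trace properties and the rings $R(x)$ and $R\langle x\rangle$, Ann. Mat. Pura Appl. 199 (2020).

\bibitem{LM2} T. G. Lucas and A. Mimouni, Trace properties and integral domains, III, Bull. Korean Math. Soc. 59 (2022).

\bibitem{OP} J. Ohm and R. L. Pendleton, Rings with Noetherian spectrum, Duke Math. J. 35 (1968), 631--639.

\end{thebibliography}

\end{document}
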